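\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\av}{av}
\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\TE}{\mathrm{E}}
\newcommand{\TM}{\mathrm{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\title[Detection of flaws by electromagnetic Stekloff eigenvalues]{Electromagnetic Stekloff eigenvalues: uniqueness and detection of flaws at a single frequency}
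\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35Q61, 35P20, 78A46.}
\keywords{Stekloff eigenvalues, inverse spectral problem, nondestructive testing.}

\begin{document}
\begin{abstract}
Stekloff eigenvalues of the Maxwell system were introduced as a target signature in [Cama\~no, Lackner, Monk, SIAM J.\ Math.\ Anal.\ 49 (2017)], and their distribution for lossless media was described in [Halla, arXiv:1909.01983 (2019)]. These works leave open whether a flaw must change the signature. We answer this question for spherically stratified specimens in a ball, at one arbitrary non-resonant frequency. The flaws need not be small, symmetric or of one sign.

We prove two uniqueness theorems. First, the Stekloff spectrum and the spectrum of one further local boundary condition determine a stratified $C^2$ permittivity and permeability among all isotropic $C^2$ media which are vacuum near the boundary. Second, for a large class of dielectric flaws in a homogeneous core, including inclusions with $C^1$ boundary and contrasts of mixed sign, the Stekloff spectrum alone detects the flaw and gives its depth by an explicit formula. In both theorems finitely many eigenvalues may be missing.

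The first theorem follows from the equality case of an inequality between the tails of the two spectra, which holds for every non-resonant lossless medium. The second rests on an exact cancellation between the eigenvalues near zero and those near infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A target signature is a set of numbers which can be extracted from scattering data and whose change indicates that a specimen is flawed. Stekloff eigenvalues were proposed for this purpose in \cite{CCMM} for acoustic waves and in \cite{CLM} for electromagnetic waves. One encloses the specimen in an artificial ball $\Omega$, fixes one frequency $\omega>0$, and looks for $\lambda$ and $u\neq0$ with
\begin{align}
\curl\mu^{-1}\curl u-\omega^2\epsilon u&=0\quad\text{in }\Omega,\label{eq:PDE}\\
\nu\times\curl u+\lambda u_T&=0\quad\text{at }\partial\Omega.\label{eq:S}
\end{align}
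Here $\nu$ is the outer normal and $u_T$ is the tangential part of $u$. Halla \cite{Halla} proved that for lossless media, and outside a countable set of frequencies, the eigenvalues form a positive sequence tending to infinity and a negative sequence tending to zero. Their approximation is treated in \cite{HallaAppr}. Perturbation results for modified problems can be found in \cite{CCM,Cogar}. The intended application raises two further questions:
\begin{itemize}
\item Does every flaw change the eigenvalues?
\item What do the eigenvalues say about the flaw?
\end{itemize}
For flaws of one sign, the first question can be approached by monotonicity. In general even linearization fails. For example, an odd perturbation of a radial permittivity moves no eigenvalue to first order.

The known uniqueness theorems concern other data or other classes of media. The full boundary map determines smooth isotropic coefficients \cite{CP,OPS,OS}. Multidimensional Borg--Levinson theorems such as \cite{NSU} use boundary values of eigenfunctions. For the scalar Stekloff spectrum, the works \cite{DKN,Gendron} compare two coefficients which both depend on one variable, \cite{Florentin} treats conformal metrics under dynamical hypotheses on the boundary, and \cite{PS} determines the shape of a homogeneous ball. Speciel \cite{Speciel} characterizes radial potentials through a property of the Dirichlet-to-Neumann operator itself. We know of no earlier theorem in which electromagnetic Stekloff eigenvalues identify a medium among competitors with neither symmetry nor sign.

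We prove such theorems for spherically stratified specimens, which include vacuum and coated balls. They are collected in Theorem~\ref{thm:main}.

The first is an analogue of Borg's theorem on two spectra \cite{Borg}. The second spectrum belongs to \eqref{eq:PDE} with the local boundary condition
\begin{align}\label{eq:Ssharp}
\nu\times\curl u-\lambda\nabla_\partial\div_\partial u_T=0\quad\text{at }\partial\Omega,
\end{align}
a generalized impedance condition of the type studied in \cite{Chaulet}. Both spectra are determined by the boundary map at the same frequency. We show that every $C^2$ flaw in $\epsilon$ and $\mu$ moves infinitely many eigenvalues of at least one of the two problems. The same holds for bounded flaws in $\epsilon$ which have a sign near one exposed point, and so for inclusions with corners.

The second is an analogue of Ambarzumian's theorem \cite{Amb} and uses only \eqref{eq:S}. Let a flaw $q=\epsilon-\epsilon_0$ lie in a homogeneous core of the specimen. We form an explicit linear combination $\Delta_l$ of the mean shifts of three clusters of reciprocal eigenvalues, two positive and one negative, and prove
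\begin{align*}
\Delta_l\geq c\int_\Omega q^2|x|^{2l}\,dx
\end{align*}
for infinitely many $l$, under a mild condition on the angular regularity of $q$. Thus the spectrum detects the flaw whatever its sign, and $\limsup|\Delta_l|^{1/(2l)}$ is the outer radius of its support. Whether one spectrum suffices without the angular condition remains open.

Section~\ref{sec:setting} contains notation, assumptions and two general tools. In Section~\ref{sec:evp} we reduce both eigenvalue problems to infinite matrices and locate their eigenvalues. In Section~\ref{sec:two} we prove the inequality between the two spectra (Theorem~\ref{thm:inequality}) and deduce Theorems~\ref{thm:smooth} and~\ref{thm:sign} on smooth and on rough flaws. Section~\ref{sec:one} treats a single spectrum and ends with the depth formula, Theorem~\ref{thm:depth}. Section~\ref{sec:conclusion} states the combined result and discusses its hypotheses.

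\section{General setting}\label{sec:setting}
\subsection{Notation}
Let $B_a\subset\setR^3$ be the open ball of radius $a$ about the origin. After scaling, $\Omega=B_1$. We write $r=|x|$ and $\nu=x/r$. The symbols $\spl\cdot,\cdot\spr$ and $\|\cdot\|$ refer to $L^2$ on $\Omega$ or on $\partial\Omega$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The constants $C,c>0$ and $\theta\in(0,1)$ may depend on $\omega$ and on the media, and may change from line to line. In particular, powers of $l$ can be absorbed into $C\theta^l$.

Let $Y_{lm}$, $|m|\leq l$, be real orthonormal spherical harmonics. For $l\geq1$ set
\begin{align*}
L_l:=l(l+1),\qquad U_{lm}:=L_l^{-1/2}\nabla_\partial Y_{lm},\qquad V_{lm}:=\nu\times U_{lm}.
\end{align*}
An index $\alpha=(T,l,m)$ has a \emph{type} $T\in\{\TE,\TM\}$ and a \emph{degree} $l_\alpha:=l$. We put $\phi_\alpha:=V_{lm}$ for type $\TE$ and $\phi_\alpha:=U_{lm}$ for type $\TM$. These fields form an orthonormal basis of the space $\mathbf L^2_t(\partial\Omega)$ of tangential fields. Those of type $T$ and degree $l$ span a space $\cH^T_l$.

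Let $\av_m$ denote the mean over $|m|\leq l$. The addition theorem gives
\begin{align}\label{eq:addition}
\av_mY_{lm}^2=\av_m|U_{lm}|^2=\av_m|V_{lm}|^2=\frac1{4\pi},\qquad \av_mY_{lm}U_{lm}=0.
\end{align}
For functions $f,f_1,f_2$ of $r$ we have
\begin{align}\label{eq:curl}
\begin{aligned}
\curl(fV_{lm})&=-r^{-1}\big(L_l^{1/2}fY_{lm}\nu+(rf)'U_{lm}\big),\\
\curl(f_1Y_{lm}\nu+f_2U_{lm})&=r^{-1}\big((rf_2)'-L_l^{1/2}f_1\big)V_{lm}.
\end{aligned}
\end{align}

\subsection{Assumptions on the material parameters}
The frequency $\omega>0$ is fixed throughout. On $H(\curl;\Omega)$ let
\begin{align*}
\fa(u,v):=\spl\mu^{-1}\curl u,\curl v\spr-\omega^2\spl\epsilon u,v\spr.
\end{align*}
The following two assumptions are also made in \cite{Halla}.

\begin{assumption}[Lossless medium]\label{ass:medium}
The matrix functions $\epsilon$ and $\mu$ are real, symmetric, bounded, measurable and uniformly positive definite. They equal the identity outside $B_\rho$ for some $\rho<1$.
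\end{assumption}

\begin{assumption}[No resonance]\label{ass:Neumann}
If $\fa(u,v)=0$ for all $v\in H(\curl;\Omega)$, then $u=0$. In other words, $\lambda=0$ is not an eigenvalue of \eqref{eq:PDE}, \eqref{eq:S}.
\end{assumption}

A medium $(\epsilon,\mu)$ which satisfies both is called \emph{admissible}. The space $H(\curl;\Omega)$ is the $\fa$-orthogonal sum of $\nabla H^1(\Omega)$ and
\begin{align*}
\mathcal V:=\{v\in H(\curl;\Omega)\colon\spl\epsilon v,\nabla\chi\spr=0\text{ for all }\chi\in H^1(\Omega)\},
\end{align*}
and $\mathcal V$ embeds compactly into $L^2(\Omega)^3$ \cite{Weber}. By the Fredholm alternative, $\fa$ defines an isomorphism from $H(\curl;\Omega)$ onto its antidual for every admissible medium.

A medium is \emph{stratified} if $\epsilon$ and $\mu$ are scalar functions of $r$. By \eqref{eq:curl}, a solution of \eqref{eq:PDE} in a stratified shell is a sum of multipoles of the two types
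\begin{align}\label{eq:ODE}
\begin{aligned}
\TE&:& u&=r^{-1}fV_{lm},& -(f'/\mu)'+L_lf/(\mu r^2)&=\omega^2\epsilon f,\\
\TM&:& \mu^{-1}\curl u&=r^{-1}fV_{lm},& -(f'/\epsilon)'+L_lf/(\epsilon r^2)&=\omega^2\mu f.
\end{aligned}
\end{align}
The tangential parts of $u$ and $\mu^{-1}\curl u$ on a sphere are equivalent to the Cauchy data of these equations. Hence multipoles continue uniquely through stratified shells, and a solution with zero Cauchy data at $\partial\Omega$ vanishes in every stratified shell $\{b<r<1\}$.

\subsection{Exponentially decaying matrices}
In the next lemma $\alpha$ runs either through all indices or through those of type $\TM$. Let $P_n$ be the orthogonal projection onto the degrees $\leq n$.

\begin{lemma}\label{lem:sections}
Let $A=\operatorname{diag}(d_\alpha)+K$ be real symmetric with $|K_{\alpha\beta}|\leq C\theta^{l_\alpha+l_\beta}$. Suppose that each compact subset of $\setR\setminus\{0\}$ contains $d_\alpha$ for only finitely many $\alpha$. Then the eigenvalues of $P_nAP_n$ on $\ran P_n$ can be labelled as $t^{(n)}_\alpha$, $l_\alpha\leq n$, and there are real numbers $t_\alpha$, so that
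\begin{align*}
|t_\alpha-d_\alpha|\leq C\theta^{l_\alpha},\qquad|t_\alpha-t_\alpha^{(n)}|\leq C\theta^n.
\end{align*}
The non-zero $t_\alpha$ are the non-zero eigenvalues of $A$, counted with multiplicity.
\end{lemma}
\begin{proof}
Let $A_n:=\operatorname{diag}(d_\alpha)+P_nKP_n$, so that $\|A_n-A_{n-1}\|\leq C\theta^n$. Put $t_\alpha^{(n)}:=d_\alpha$ for $l_\alpha>n$. Weyl's inequality on $\ran P_n$ allows us to label the eigenvalues of $A_n$ inductively with $|t_\alpha^{(n)}-t_\alpha^{(n-1)}|\leq C\theta^n$. The limits $t_\alpha$ satisfy the stated bounds.

Since $K$ is compact, the spectrum of $A$ is discrete away from zero. Take a compact interval which avoids zero and whose endpoints are neither eigenvalues of $A$ nor among the $t_\alpha$. For large $n$, the number of eigenvalues of $A_n$ in it equals the number of $t_\alpha$ in it. Because $\|A_n-A\|\to0$, it also equals the number of eigenvalues of $A$ in it.
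\end{proof}

\subsection{Complex geometrical optics solutions}
We use the following result of Sylvester and Uhlmann \cite{SU}; see also \cite{Haehner}. Let $Q\in L^\infty(B_a)^{d\times d}$ and $v\in\setC^d$. If $\zeta\in\setC^3$ is large and $\zeta\cdot\zeta=0$, then $(-\Delta+Q)Z=0$ has a solution
\begin{align}\label{eq:CGO}
Z=e^{i\zeta\cdot x}(v+R),\qquad\|R\|_{H^j(B_a)}\leq C|\zeta|^{j-1},\quad j=0,1,2.
\end{align}
The Neumann series which constructs $R$ is the same for every $d$. The bound for $j=2$ follows from interior regularity if the construction is done on a larger ball.

Given an orthonormal frame $e_1,e_2,e_3$, put $\eta:=e_1+ie_2$ and $x_3:=x\cdot e_3$. For $\sigma\in\setR$ and large $\tau$ let
\begin{align*}
\zeta_\pm(\sigma):=\pm\big((\tau^2-\sigma^2)^{1/2}e_1+i\tau e_2\big)+\sigma e_3.
\end{align*}
Then $\zeta_\pm\cdot\zeta_\pm=0$. As $\tau\to\infty$ we have $\zeta_+(\sigma)=\tau\eta+O(1)$ and $\zeta_+(\sigma)+\zeta_-(\sigma')\to(\sigma+\sigma')e_3$. The next lemma will allow us to ignore finitely many multipoles.

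\begin{lemma}\label{lem:rank}
Let $\mathfrak b$ be a bilinear form of finite rank and let $F\in L^\infty(B_a)$. Suppose that there are vectors $\psi_{\tau,\sigma}$ and $Z_{\tau,\sigma'}$ with
\begin{align*}
\lim_{\tau\to\infty}\mathfrak b(\psi_{\tau,\sigma},Z_{\tau,\sigma'})=\int_{B_a}Fe^{i(\sigma+\sigma')x_3}\,dx\quad\text{for all }\sigma,\sigma'\in\setR.
\end{align*}
Then $\int_{B_a}Fe^{i\sigma x_3}\,dx=0$ for all $\sigma\in\setR$.
\end{lemma}
\begin{proof}
Let $f(s)$ be the integral of $F$ over the plane $x_3=s$. Vanishing of minors passes to the limit. So the form $(h,h')\mapsto\int fhh'\,ds$ has finite rank on the span of the functions $e^{i\sigma s}$, and by density on $L^2(-a,a)$. A multiplication operator of finite rank on this space is zero.
\end{proof}

\section{The two eigenvalue problems}\label{sec:evp}
Let the medium be admissible. Eigenfunctions are sought in $H(\curl;\Omega)$, and \eqref{eq:S} and \eqref{eq:Ssharp} are understood in the sense of distributions on $\partial\Omega$. We will see that the traces of eigenfunctions are smooth, so this agrees with the variational formulation in \cite{Halla}.

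For $g\in\mathbf H^{-1/2}(\div_\partial;\partial\Omega)$ let $u_g$ solve $\fa(u_g,v)=\spl g,v_T\spr$ for all $v\in H(\curl;\Omega)$. This is the solution of \eqref{eq:PDE} with $\curl u_g\times\nu=g$. The Neumann-to-Dirichlet map $Ng:=(u_g)_T$ is bounded into $\mathbf H^{-1/2}(\curl_\partial;\partial\Omega)$; see \cite{Monk} for the trace spaces. Its matrix $N_{\alpha\beta}:=\spl N\phi_\beta,\phi_\alpha\spr$ is real and symmetric. We abbreviate $u_\alpha:=u_{\phi_\alpha}$.

Let $j_l$ be the spherical Bessel function. For large $l$ put
\begin{align*}
z_l:=1+\omega j_l'(\omega)/j_l(\omega)=l+1+O(1/l),
\end{align*}
and put $z_l:=l+1$ for the finitely many other $l$. Set
\begin{align*}
d_l^\TE:=1/z_l,\qquad d^\TM_l:=-z_l/\omega^2,\qquad d_{(T,l,m)}:=d^T_l.
\end{align*}
By \eqref{eq:curl}, the map $N$ of the vacuum sends $\phi_\alpha$ to $d_\alpha\phi_\alpha$ for large $l_\alpha$.

\begin{lemma}\label{lem:decay}
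For an admissible medium,
\begin{align*}
\|u_\alpha\|_{H(\curl;B_\rho)}\leq C\theta^{l_\alpha},\qquad|N_{\alpha\beta}-d_\alpha\delta_{\alpha\beta}|\leq C\theta^{l_\alpha+l_\beta}.
\end{align*}
\end{lemma}
\begin{proof}
By symmetry we may assume that $l_\alpha$ is large. Let $\fa_1$ be the form of the vacuum and $v_\alpha$ the vacuum multipole with Neumann datum $\phi_\alpha$. The power series of $j_l$ gives $\|v_\alpha\|_{H(\curl;B_\rho)}\leq C\theta^{l_\alpha}$. The form $\fa_1-\fa$ involves only integrals over $B_\rho$. Hence $\fa(u_\alpha-v_\alpha,\cdot)=(\fa_1-\fa)(v_\alpha,\cdot)$ yields the first bound. The second follows from
\begin{align*}
N_{\alpha\beta}=\fa_1(u_\beta,v_\alpha)=d_\alpha\delta_{\alpha\beta}+(\fa_1-\fa)(u_\beta,v_\alpha).
\end{align*}
\end{proof}

Thus $N$ defines a selfadjoint operator in $\mathbf L^2_t(\partial\Omega)$ to which Lemma~\ref{lem:sections} applies. From now on $t_\alpha$ denotes the resulting numbers. The lemma also applies to
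\begin{align*}
N^\sharp:=\big(L_{l_\alpha}^{1/2}N_{\alpha\beta}L_{l_\beta}^{1/2}\big)_{\alpha,\beta\text{ of type }\TM}
\end{align*}
and gives numbers $t^\sharp_\alpha=L_{l_\alpha}d_\alpha+O(\theta^{l_\alpha})$.

\begin{lemma}\label{lem:eigen}
For an admissible medium, the eigenvalues of \eqref{eq:S} are the reciprocals of the non-zero $t_\alpha$, and those of \eqref{eq:Ssharp} are the reciprocals of the non-zero $t^\sharp_\alpha$. Multiplicities agree.
\end{lemma}
\begin{proof}
By Assumption~\ref{ass:Neumann}, every solution of \eqref{eq:PDE} is $u_g$ for a unique $g$, and zero is an eigenvalue of neither problem. Condition \eqref{eq:S} reads $g=\lambda Ng$. The operator $-\nabla_\partial\div_\partial$ annihilates $V_{lm}$ and multiplies $U_{lm}$ by $L_l$. So \eqref{eq:Ssharp} says that $g$ is of type $\TM$ and that $h_\alpha:=L_{l_\alpha}^{-1/2}g_\alpha$ satisfies $h=\lambda N^\sharp h$.

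In both equations the diagonal part stays away from $1/\lambda$ for large degrees. By Lemma~\ref{lem:decay}, every polynomially bounded solution therefore decays exponentially. Hence the distributional solutions are exactly the eigenvectors of the selfadjoint operators, and they are smooth.
\end{proof}

We call $(t_{(T,l,m)})_{|m|\leq l}$ the \emph{cluster} $(T,l)$. Consecutive $d^\TE_l$ differ by about $l^{-2}$, and consecutive $d_l^\TM$ by about $\omega^{-2}$. So for large $l$ the cluster consists exactly of the reciprocal eigenvalues within distance $l^{-3}$ of $d^T_l$, and it can be read off from the unlabelled spectrum. The same holds for $N^\sharp$, with $L_ld_l^\TM$ in place of $d_l^T$.

Two spectra are \emph{essentially equal} if they coincide, with multiplicities, after finitely many eigenvalues are deleted from each. In that case their clusters coincide for all large degrees.

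Finally we record how $N$ depends on the permittivity. Objects which belong to a medium $(\epsilon_0,\mu_0)$ carry the index $0$.

\begin{lemma}\label{lem:difference}
Let $(\epsilon,\mu)$ and $(\epsilon_0,\mu_0)$ be admissible scalar media with $\mu=\mu_0$. Put $q:=\epsilon-\epsilon_0$ and
\begin{align*}
S(f):=\sup_{\chi\in H^1(\Omega),\,\nabla\chi\neq0}\frac{|\spl f,\nabla\chi\spr|^2}{\spl\epsilon\nabla\chi,\nabla\chi\spr}\leq\spl\epsilon^{-1}f,f\spr.
\end{align*}
There is a compact operator $\cK$ on $L^2(\Omega)^3$ such that
\begin{align}
\spl(N-N_0)g,g'\spr&=\omega^2\spl qu_g,u^0_{g'}\spr,\label{eq:diff1}\\
\spl(N-N_0)g,g\spr&=\omega^2\big(\spl qu^0_g,u^0_g\spr-S(qu^0_g)+\spl\cK qu^0_g,qu^0_g\spr\big).\label{eq:diff2}
\end{align}
\end{lemma}
\begin{proof}
We have $\spl Ng,g'\spr=\fa_0(u_g,u^0_{g'})$ and $\spl N_0g,g'\spr=\fa(u_g,u^0_{g'})$. This gives \eqref{eq:diff1}. Let $f:=qu^0_g$. Then $\fa(u_g-u^0_g,\cdot)=\omega^2\spl f,\cdot\spr$. Write $u_g-u_g^0=v+\nabla\chi$ with $v\in\mathcal V$. The map $\cK\colon f\mapsto v$ defined by this equation is bounded from $L^2(\Omega)^3$ into $\mathcal V$, so it is compact on $L^2(\Omega)^3$. Testing with gradients gives $\spl\epsilon\nabla\chi,\nabla\chi'\spr=-\spl f,\nabla\chi'\spr$. Hence $\spl\nabla\chi,f\spr=-S(f)$, and \eqref{eq:diff2} follows.
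\end{proof}

\section{Uniqueness from two spectra}\label{sec:two}
We first show in Theorem~\ref{thm:inequality} that the two spectra control the coupling between multipoles. We then use this in Theorems~\ref{thm:smooth} and~\ref{thm:sign} to detect flaws.

\subsection{An inequality between the spectra}
The next theorem is related to the inequalities of Fan \cite{Fan} and Horn \cite{Horn}. We sum from the unbounded end of the spectrum of $N$. The low multipoles, whose eigenvalues have no fixed order or sign, then play no role. This is why the frequency can be arbitrarily large.

\begin{theorem}\label{thm:inequality}
Let the medium be admissible. Let $I_l$ be the set of indices of type $\TM$ and degree at least $l$. For all large $l$,
\begin{align*}
D_l:=\sum_{\beta\in I_l}\log\frac{L_{l_\beta}t_\beta}{t^\sharp_\beta}\geq0.
\end{align*}
Moreover, for $\alpha\notin I_l$ and $\beta\in I_l$ there is a constant $C_{\alpha\beta l}$ with $|N_{\alpha\beta}|^2\leq C_{\alpha\beta l}D_l$. In particular, $D_l=0$ implies $N_{\alpha\beta}=0$.
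\end{theorem}
\begin{proof}
\textit{Step 1: finite sections.}
For large $l$ the numbers $t_\beta$ and $t^\sharp_\beta$ in the sum are less than $-1$, and the terms are $O(\theta^{l_\beta})$. Fix $n>l$ and work in $\ran P_n$. Let $\Pi$ be the orthogonal projection onto the span of the $\phi_\beta$ with $\beta\in I_l$ and $l_\beta\leq n$, and let $p$ be its rank. Define $D_l^{(n)}$ as the sum over these $\beta$, with $t^{(n)}_\beta$ and $t^{\sharp(n)}_\beta$ in place of $t_\beta$ and $t_\beta^\sharp$. Lemma~\ref{lem:sections} gives $D_l^{(n)}\to D_l$ as $n\to\infty$.

For $s\in[0,1]$ let $\Lambda_s$ be the diagonal matrix with entries $L_{l_\alpha}^s$ for type $\TM$ and $1-s$ for type $\TE$. Put
\begin{align*}
A_s:=-\Lambda_s^{1/2}P_nNP_n\Lambda_s^{1/2}.
\end{align*}
Then $A_0$ is the section of $-N$, and $A_1$ is the section of $-N^\sharp$ extended by zero. By Lemmas~\ref{lem:sections} and~\ref{lem:decay}, the following hold for large $l$, uniformly in $n$. The matrix $-\Pi N\Pi$ is positive definite on $\ran\Pi$. The $p$ largest eigenvalues of $A_0$ and $A_1$ are the numbers $-t^{(n)}_\beta$ and $-t_\beta^{\sharp(n)}$ with $\beta\in I_l$, respectively.

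By the min-max principle, the $p$ largest eigenvalues of $A_s$ are positive for every $s\in[0,1]$. Let $f(s)$ be the sum of their logarithms.

\textit{Step 2: monotonicity.}
The function $f$ is continuous on $[0,1]$. By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, the eigenvalues and an orthonormal basis of eigenvectors of $A_s$ can be chosen analytic on $[0,1)$. We have $A_s'=\frac12(GA_s+A_sG)$, where $G$ is diagonal with entries $\log L_{l_\alpha}$ for type $\TM$ and $-1/(1-s)$ for type $\TE$. Hence, except at isolated points of $[0,1)$,
\begin{align*}
f'(s)=\tr(GP),
\end{align*}
where $P=P(s)$ is the orthogonal projection onto $p$ eigenvectors for the $p$ largest eigenvalues. Since $P$ and $\Pi$ have the same rank,
\begin{align*}
\delta(s)^2:=\|(I-P)\Pi\|_{HS}^2=\|P(I-\Pi)\|^2_{HS}.
\end{align*}
The matrix $G$ commutes with $\Pi$. It is at least $\log L_l$ on $\ran\Pi$ and at most $\log L_{l-1}$ on the complement. Therefore
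\begin{align*}
\tr(G\Pi)-f'(s)&=\tr\big(G\Pi(I-P)\Pi\big)-\tr\big(G(I-\Pi)P(I-\Pi)\big)\\
&\geq\log(L_l/L_{l-1})\,\delta(s)^2.
\end{align*}
The integral of the left side over $(0,1)$ is $D_l^{(n)}$. Thus
\begin{align}\label{eq:defect}
D_l^{(n)}\geq\log\frac{l+1}{l-1}\int_0^1\delta(s)^2\,ds.
\end{align}

\textit{Step 3: the matrix entries.}
Let $\alpha\notin I_l$, $\beta\in I_l$ and $n\geq l_\alpha,l_\beta$. Since $P$ commutes with $A_s$,
\begin{align*}
\spl A_s\phi_\alpha,\phi_\beta\spr=\spl P\phi_\alpha,A_s\phi_\beta\spr+\spl A_s\phi_\alpha,(I-P)\phi_\beta\spr.
\end{align*}
Both $\|P\phi_\alpha\|$ and $\|(I-P)\phi_\beta\|$ are at most $\delta(s)$. By Lemma~\ref{lem:decay}, $\|A_s\phi_\alpha\|$ and $\|A_s\phi_\beta\|$ are bounded uniformly in $n$ and $s$. Hence $(1-s)|N_{\alpha\beta}|^2\leq C_{\alpha\beta}\delta(s)^2$. Insert this into \eqref{eq:defect} and let $n\to\infty$.
\end{proof}

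For an admissible stratified medium $(\epsilon_0,\mu_0)$, the solutions $u_\alpha^0$ are multipoles. So $N_0$ acts on $\cH^T_l$ as multiplication by a number $n^T_l$.

\begin{lemma}\label{lem:noscattering}
Let $(\epsilon,\mu)$ and $(\epsilon_0,\mu_0)$ be admissible, and let the latter be stratified. Suppose that their spectra are essentially equal, both for \eqref{eq:S} and for \eqref{eq:Ssharp}. Then $Ng=N_0g$ for all $g\in\cH^\TM_l$ and all large $l$.
\end{lemma}
\begin{proof}
For large $l$ and $\beta=(\TM,l,m)$ we have $t_\beta=n^\TM_l$ and $t^\sharp_\beta=L_ln_l^\TM$. Thus $D_l=D_{l+1}=0$, and by Theorem~\ref{thm:inequality} the space $\cH^\TM_l$ is invariant under $N$. The eigenvalues of $N$ on it lie within $C\theta^l$ of $d^\TM_l$. So they belong to the cluster $(\TM,l)$, and all of them equal $n_l^\TM$.
\end{proof}

\subsection{Smooth flaws}
We allow the specimen to have an arbitrary stratified coating.

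\begin{assumption}[Specimen and flaw]\label{ass:flaw}
Let $0<b<a\leq1$. The medium $(\epsilon_0,\mu_0)$ is admissible and stratified, and its restriction to $B_a$ belongs to $C^2(\overline{B_a})$. The medium $(\epsilon,\mu)$ is admissible and scalar, and equals $(\epsilon_0,\mu_0)$ outside $B_b$.
\end{assumption}

We write solutions of \eqref{eq:PDE} as $E=u$ and $H=(i\omega\mu)^{-1}\curl u$, and put $\kappa:=\omega\sqrt{\epsilon\mu}$. The fields of type $\TM$ in the core $B_a$ of the specimen are generated by Debye potentials. Let
\begin{align}\label{eq:W}
W_0:=\epsilon_0^{1/2}\partial_r^2\epsilon_0^{-1/2}-\kappa_0^2,\qquad\cD:=\{\psi\in H^2(B_a)\colon(-\Delta+W_0)\psi=0\},
\end{align}
and for $\psi\in\cD$ let
\begin{align*}
H[\psi]:=\epsilon_0^{1/2}\,x\times\nabla\psi,\qquad E[\psi]:=i(\omega\epsilon_0)^{-1}\curl H[\psi].
\end{align*}
Both fields depend continuously in $L^2(B_a)^3$ on $\psi\in\cD$. The spherical harmonic expansion of $\psi\in\cD$ converges in $H^2(B_a)$, and its terms lie in $\cD$. For a term $\psi=r^{-1}F(r)Y_{lm}$ with $l\geq1$, the function $f=\epsilon_0^{1/2}F$ solves the second equation in \eqref{eq:ODE}. Hence $E[\psi]$ continues through the coating to a multiple of $u^0_{(\TM,l,m)}$.

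Under the hypotheses of Lemma~\ref{lem:noscattering}, fix $l_1\geq1$ such that its conclusion holds for $l\geq l_1$. Let $\cD_1\subset\cD$ consist of the functions without terms of degree less than $l_1$. This subspace has finite codimension. For all $\psi$ in a dense subspace of $\cD_1$, namely the finite sums, there is a $g$ with
\begin{align}\label{eq:dense}
E[\psi]=u^0_g|_{B_a},\qquad Ng=N_0g,\qquad u_g=u^0_g\text{ for }r>b.
\end{align}
The last identity holds because $u_g$ and $u_g^0$ have the same Cauchy data at $\partial\Omega$.

\begin{theorem}\label{thm:smooth}
Let Assumption~\ref{ass:flaw} hold, and let $\epsilon,\mu\in C^2(\overline{B_a})$. If the spectra of the two media are essentially equal, both for \eqref{eq:S} and for \eqref{eq:Ssharp}, then $\epsilon=\epsilon_0$ and $\mu=\mu_0$.
\end{theorem}
\begin{proof}
\textit{Step 1: a Schr\"odinger system.}
We use a reduction of the kind introduced in \cite{CP,OPS,OS}. Let $\curl E=i\omega\mu H$ and $\curl H=-i\omega\epsilon E$ in $B_a$. Then $\div E=-\nabla\log\epsilon\cdot E$, and $E,H\in H^1_{\mathrm{loc}}$. Expanding $\curl\curl E=-\Delta E+\nabla\div E$ gives
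\begin{align*}
-\Delta E-(\nabla\log\epsilon\cdot\nabla)E-(\nabla^2\log\epsilon)E-\kappa^2E=i\omega\mu\,\nabla\log(\epsilon\mu)\times H,
\end{align*}
where $\nabla^2$ is the Hessian. The equation for $H$ follows on replacing $(E,H,\epsilon,\mu)$ by $(H,-E,\mu,\epsilon)$. Put $p_\epsilon:=\epsilon^{-1/2}\Delta\epsilon^{1/2}-\kappa^2$, and define $p_\mu$ likewise. Then $X:=(\epsilon^{1/2}E,\mu^{1/2}H)$ solves $(-\Delta+Q)X=0$ with the bounded matrix
\begin{align}\label{eq:Q}
Q=\begin{pmatrix}p_\epsilon-\nabla^2\log\epsilon&-2i\nabla\kappa\times\\2i\nabla\kappa\times&p_\mu-\nabla^2\log\mu\end{pmatrix}.
\end{align}
Let $X_0[\psi]:=(\epsilon_0^{1/2}E[\psi],\mu_0^{1/2}H[\psi])$. For $\psi\in\cD$ and for solutions $Z\in H^2(B_a)^6$ of $(-\Delta+Q^\top)Z=0$, define
\begin{align*}
\mathfrak b(\psi,Z):=\int_{B_a}(Q-Q_0)X_0[\psi]\cdot Z\,dx.
\end{align*}
Let $\psi$ be as in \eqref{eq:dense}, and let $X$ belong to $u_g$. Then $X-X_0[\psi]$ has compact support in $B_a$, and
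\begin{align*}
(-\Delta+Q)(X-X_0[\psi])=-(Q-Q_0)X_0[\psi].
\end{align*}
Green's formula gives $\mathfrak b(\psi,Z)=0$. By continuity this holds for all $\psi\in\cD_1$. So $\mathfrak b$ has finite rank.

\textit{Step 2: the medium is stratified.}
Choose $\psi=e^{i\zeta\cdot x}(1+R)\in\cD$ as in \eqref{eq:CGO}, with $\zeta=\zeta_+(\sigma)$. From
\begin{align*}
\curl(x\times\nabla\psi)=x\Delta\psi-2\nabla\psi-(x\cdot\nabla)\nabla\psi
\end{align*}
and the bounds on $R$ we obtain
\begin{align*}
-i\omega\tau^{-2}e^{-i\zeta\cdot x}X_0[\psi]\to\big((\eta\cdot x)\eta,\,0\big)\quad\text{in }L^2(B_a)^6.
\end{align*}
Choose $Z$ as in \eqref{eq:CGO}, with $\zeta_-(\sigma')$ and an arbitrary $v\in\setC^6$. Lemma~\ref{lem:rank} yields
\begin{align}\label{eq:limit}
\int_{B_a}h\,(Q-Q_0)(\eta,0)^\top dx=0,\qquad h:=(\eta\cdot x)e^{i\sigma x_3}.
\end{align}
The differences of the coefficients have compact support in $B_a$, so we may integrate by parts. Since $\eta\cdot\nabla h=0$, the Hessians do not contribute. Moreover, $\nabla h\times\eta=i\sigma h\,e_3\times\eta$ and $e_3\times\eta\neq0$. The two rows of \eqref{eq:limit} therefore give
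\begin{align*}
\int_{B_a}h\,(p_\epsilon-p_{\epsilon_0})\,dx=0,\qquad\int_{B_a}h\,(\kappa-\kappa_0)\,dx=0\qquad(\sigma\neq0).
\end{align*}
This holds for every frame, in particular with $\bar\eta$ in place of $\eta$. It says that all derivatives of the Fourier transforms of $p_\epsilon-p_{\epsilon_0}$ and $\kappa-\kappa_0$ tangential to spheres about the origin vanish. Hence $\kappa$ and $\epsilon^{-1/2}\Delta\epsilon^{1/2}$ are radial.

For a rotation $O$, the quotient $y:=(\epsilon\circ O)^{1/2}\epsilon^{-1/2}$ then solves $\div(\epsilon\nabla y)=0$ in $B_a$. It equals $1$ near $\partial B_a$, so $y=1$. Thus $\epsilon$ is radial, and so is $\mu=\kappa^2/(\omega^2\epsilon)$.

\textit{Step 3: the profiles agree.}
Now $N$ is diagonal too. Define $W$ as in \eqref{eq:W}, but for $(\epsilon,\mu)$. Let $\psi_0\in\cD$ be a single term of degree $l\geq l_1$. Since $u_\alpha=u^0_\alpha$ in $r>b$ for $\alpha=(\TM,l,m)$, the regular solution $\psi$ of $(-\Delta+W)\psi=0$ with the same angular factor can be normalized to equal $\psi_0$ in $b<r<a$. Green's formula gives
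\begin{align*}
\int_{B_a}(W-W_0)\psi_0\psi'\,dx=0
\end{align*}
for all solutions $\psi'\in H^2(B_a)$ of $(-\Delta+W)\psi'=0$. So this bilinear form has finite rank. Inserting \eqref{eq:CGO} and using Lemma~\ref{lem:rank}, we find that the Fourier transform of $W-W_0$ vanishes. Thus $W=W_0$.

The clusters of type $\TE$ agree for large degrees as well. The same argument with $\epsilon$ and $\mu$ interchanged shows that $\tilde W:=\mu^{1/2}\partial_r^2\mu^{-1/2}-\kappa^2$ is the same for both media. So for both media the pair $(y_1,y_2)=(\epsilon^{-1/2},\mu^{-1/2})$ is a positive solution of
\begin{align*}
y_1''=\big(W+\omega^2y_1^{-2}y_2^{-2}\big)y_1,\qquad y_2''=\big(\tilde W+\omega^2y_1^{-2}y_2^{-2}\big)y_2
\end{align*}
on $(0,a)$. The two solutions agree on $(b,a)$, and hence on $(0,a)$.
\end{proof}

\subsection{Rough flaws}
For flaws in the permittivity, smoothness can be replaced by a sign condition near one point which is accessible from outside.

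\begin{assumption}[Local sign]\label{ass:sign}
We have $\mu=\mu_0$. There is a connected open set $\mathcal O\subset B_a$ which meets $\{b<r<a\}$ and on which $q:=\epsilon-\epsilon_0$ does not change sign. Moreover, $q\neq0$ almost everywhere on some ball $\mathcal U$ with $\overline{\mathcal U}\subset\mathcal O$.
\end{assumption}

Outside $\mathcal O$ the flaw is arbitrary. The assumption holds, for example, for finitely many separated Lipschitz inclusions with non-zero constant contrasts of any signs. The following proof adapts the method of localized potentials \cite{HPS} to Debye potentials.

\begin{theorem}\label{thm:sign}
Let Assumptions~\ref{ass:flaw} and~\ref{ass:sign} hold. Then for at least one of \eqref{eq:S} and \eqref{eq:Ssharp} the spectra of the two media are not essentially equal.
\end{theorem}
\begin{proof}
Suppose otherwise. By \eqref{eq:dense}, \eqref{eq:diff2} and continuity, every $E=E[\psi]$ with $\psi\in\cD_1$ satisfies
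\begin{align*}
\spl qE,E\spr-S(qE)+\spl\cK qE,qE\spr=0.
\end{align*}
The sum of the first two terms lies between $\int q\epsilon_0\epsilon^{-1}|E|^2$ and $\int q|E|^2$. With $\mathcal F:=\overline{B_b}\setminus\mathcal O$, we obtain for either sign of $q$ on $\mathcal O$
\begin{align*}
\int_{\mathcal O}|q||E|^2\leq C\int_{\mathcal F}|E|^2+C|\spl\cK qE,qE\spr|.
\end{align*}
The compact operator $\cK$ has arbitrarily small norm on a suitable subspace of finite codimension. So the last term can be absorbed, and on a subspace $\cD_2\subset\cD$ of some finite codimension $d$ we have
\begin{align}\label{eq:localized}
\int_{\mathcal U}|q||E[\psi]|^2\leq C\int_{\mathcal F}|E[\psi]|^2.
\end{align}

Take non-zero $\psi_1,\dots,\psi_{d+1}\in\cD$ of degrees $1,\dots,d+1$. Their fields are linearly independent on $\mathcal U$. Indeed, if $E[\psi]=0$ on $\mathcal U$, then $x\times\nabla\psi=0$ on $\mathcal U$. The components of $x\times\nabla\psi$ solve the equation in \eqref{eq:W}. So they vanish on $B_a$ by unique continuation, and $\psi$ is radial.

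The compact sets $\mathcal F$ and $\overline{\mathcal U}$ are disjoint, and their union has connected complement. Extend $W_0$ by zero. By the Runge property of $-\Delta+W_0$ \cite{Lax}, a solution near such a compact set is the limit, in $H^2$ near that set, of solutions on a ball containing $\overline{B_a}$. So there are $\psi_{i,j}\in\cD$ which converge as $j\to\infty$ to $\psi_i$ near $\overline{\mathcal U}$ and to zero near $\mathcal F$. For each $j$, some combination of $\psi_{1,j},\dots,\psi_{d+1,j}$ with a unit coefficient vector lies in $\cD_2$. Along a subsequence, \eqref{eq:localized} yields a non-trivial combination of the $E[\psi_i]$ which vanishes on $\mathcal U$. This is a contradiction.
\end{proof}

\section{Uniqueness and depth from one spectrum}\label{sec:one}
This section uses only the problem \eqref{eq:S}. In Lemma~\ref{lem:shift} we express the mean shift of a cluster by a linear and a quadratic term in the flaw. Lemma~\ref{lem:static} shows that the quadratic term is negligible for type $\TE$ and coercive for type $\TM$. In Theorem~\ref{thm:depth} we cancel the linear terms.

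\subsection{The class of flaws}
\begin{assumption}[Dielectric flaw in a homogeneous core]\label{ass:core}
Assumption~\ref{ass:flaw} holds, $\epsilon_0$ and $\mu_0$ are constant on $B_a$, and $\mu=\mu_0$. The flaw $q:=\epsilon-\epsilon_0$ is not zero, and $b$ is the smallest radius outside of which it vanishes almost everywhere.
\end{assumption}

Put $J_l:=\|r^lq\|^2$. By the choice of $b$,
\begin{align}\label{eq:J}
J_l^{1/(2l)}\to b\quad\text{as }l\to\infty.
\end{align}
The next assumption says that the outermost part of the flaw does not oscillate in the angular variables on the scale $1/l$. It puts no restriction on the dependence on $r$ or on the sign.

\begin{assumption}[Angular regularity]\label{ass:angular}
There are an infinite set $\mathbb L\subset\mathbb N$ and real functions $q_l\in L^2(\Omega)$, $l\in\mathbb L$, which vanish outside $B_b$ and satisfy $x\times\nabla q_l\in L^2(\Omega)^3$ and
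\begin{align*}
\|r^l(q-q_l)\|+l^{-1}\|r^l\,x\times\nabla q_l\|=o(J_l^{1/2})\quad\text{as }l\to\infty\text{ in }\mathbb L.
\end{align*}
\end{assumption}

\begin{lemma}\label{lem:examples}
Let Assumption~\ref{ass:core} hold. Assumption~\ref{ass:angular} holds with $\mathbb L=\mathbb N$ in each of the following cases.
\begin{enumerate}[(a)]
\item The flaw vanishes outside an open set $\mathcal G$ with $C^1$ boundary, which may be disconnected. Near $\partial\mathcal G$ the function $q|_{\mathcal G}$ is continuous up to the boundary, and it has no zero on $\partial\mathcal G$.
\item For almost all $s<b$ close to $b$ we have $\|x\times\nabla q\|_{L^2(\partial B_s)}\leq C\|q\|_{L^2(\partial B_s)}$.
\end{enumerate}
\end{lemma}
Condition (b) is the angular control of Rakesh and Uhlmann \cite{RU}. It holds for every flaw with finitely many spherical harmonic components.

\begin{proof}
By \eqref{eq:J}, any ball $B_{b'}$ with $b'<b$ contributes $o(J_l)$ to $J_l$. In case (b) we can therefore take for $q_l$ the restriction of $q$ to a fixed thin shell.

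In case (a), the outer normal of $\mathcal G$ equals $\nu$ on $\partial\mathcal G\cap\partial B_b$. It is thus close to $\nu$ at all points of $\partial\mathcal G$ near $\partial B_b$. Fix $\delta\in(0,1)$. For small $\delta'>0$ it follows that
\begin{align*}
\mathcal G\cap\{r>be^{-\delta'}\}=\{be^{-\delta'}<r<be^{-d(\nu)}\},
\end{align*}
where $d\colon\partial\Omega\to[0,\delta']$ has minimum zero and Lipschitz constant at most $\delta^2$. On this set $|q|\geq c$, with $c$ independent of $\delta$, and $|q-\tilde q|\leq\delta$ for some $\tilde q\in C^1(\setR^3)$. Put $y:=\log(b/r)-d(\nu)$ and
\begin{align*}
q_l:=\tilde q\,\min\{1,\,l\max\{y,0\}/\delta\}\quad\text{for }r>be^{-\delta'},\qquad q_l:=0\quad\text{otherwise}.
\end{align*}
For large $l$, the number $J_l$ is comparable to $\int_{\{y>0\}}r^{2l}\,dx$, with constants independent of $\delta$. The layer $0<y<\delta/l$ carries at most the fraction $C\delta$ of this integral. Hence $\|r^l(q-q_l)\|^2\leq(C\delta+o(1))J_l$. Also $|x\times\nabla q_l|\leq C_\delta+Cl\delta$, and $x\times\nabla q_l$ vanishes almost everywhere outside $\{y>0\}$. Letting $\delta$ tend to zero sufficiently slowly as $l\to\infty$ proves the claim.
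\end{proof}

\subsection{Mean shifts of the clusters}
Let $k$ be the value of $\kappa_0$ in $B_a$, and let $\gamma_l:=k^l/(2l+1)!!$. The regular multipoles in the core are
\begin{align*}
w^\TE_{lm}:=j_l(kr)V_{lm},\qquad
w^\TM_{lm}:=L_l^{1/2}\frac{j_l(kr)}{kr}Y_{lm}\nu+\Big(j_l'(kr)+\frac{j_l(kr)}{kr}\Big)U_{lm}.
\end{align*}
The power series of $j_l$ gives
\begin{align}\label{eq:asymptotics}
\begin{aligned}
w^\TE_{lm}&=\gamma_lr^l\big(1+O(1/l)\big)V_{lm},\\
w^\TM_{l+1,m}&=\tfrac12\gamma_lr^l\Big(\big(1+O(1/l)\big)Y_{l+1,m}\nu+\big(1+O(1/l)\big)U_{l+1,m}\Big),
\end{aligned}
\end{align}
where the error terms are functions of $r$ which do not depend on $m$ and are uniform for $r\leq1$.

In $B_a$ we have $u^0_{(T,l,m)}=c^T_lw^T_{lm}$. The real constants $c_l^T$ are non-zero by uniqueness for \eqref{eq:ODE}. For large $l$ we define the normalized mean shifts
\begin{align}\label{eq:meanshift}
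s^T_l:=(\omega c^T_l)^{-2}\av_m\big(t_{(T,l,m)}-n^T_l\big).
\end{align}
They depend only on the flawless specimen and on the spectrum of the flawed one.

\begin{lemma}\label{lem:shift}
Let Assumption~\ref{ass:core} hold, and put $\Phi(w):=\spl qw,w\spr-S(qw)$. As $l\to\infty$,
\begin{align*}
s^\TE_l\geq\av_m\Phi(w^\TE_{lm})-o(\gamma_l^2J_l),\qquad
s^\TM_{l+1}\leq\av_m\Phi(w^\TM_{l+1,m})+o(\gamma_l^2J_l).
\end{align*}
Moreover, $|s_l^\TE|+|s^\TM_{l+1}|\leq Cl^2\gamma_l^2b^{2l}$.
\end{lemma}
\begin{proof}
Let $(T,l')$ be $(\TE,l)$ or $(\TM,l+1)$, with $l$ large. Let $\Pi$ be the orthogonal projection onto $\cH^T_{l'}$. Put $n:=n^T_{l'}$, $v_m:=u^0_{(T,l',m)}$ and $K:=N-N_0$, and let
\begin{align*}
M_l:=\sum_m\|qv_m\|^2,\qquad M_l':=\sum_m\|v_m\|^2_{L^2(B_b)}.
\end{align*}
By \eqref{eq:addition} and \eqref{eq:asymptotics}, $M_l$ is comparable to $l(c^T_{l'}\gamma_l)^2J_l$, and $M_l'\leq Cl(c^T_{l'}\gamma_l)^2b^{2l}$. So \eqref{eq:J} gives $\theta^lM_l'=o(M_l)$ for every $\theta<1$. We may take $\rho\geq b$, and then Lemma~\ref{lem:decay} gives $M_l'\leq C\theta^l$.

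\textit{Step 1: compact operators are negligible.}
We claim that every fixed compact operator $\cK'$ on $L^2(B_b)^3$ satisfies
\begin{align}\label{eq:compact}
\sum_m|\spl\cK'qv_m,qv_m\spr|=o(M_l).
\end{align}
By approximation in norm, it suffices to show $\sum_m|\spl qv_m,f\spr|^2=o(M_l)$ for bounded fields $f$. Apply the Cauchy--Schwarz inequality in $r$ and Bessel's inequality on each sphere. By \eqref{eq:asymptotics} the sum is at most $C(c_{l'}^T\gamma_l)^2J_l\leq CM_l/l$.

\textit{Step 2: an exact formula.}
The essential spectrum of $N$ is $\{0\}$, so there is an orthonormal basis $(g_i)$ of eigenvectors, with eigenvalues $t_i$. It consists of one vector $g_\alpha$ for each non-zero $t_\alpha$ and a basis of $\ker N$. Let $\cC$ be the set of the $2l'+1$ indices of the cluster $(T,l')$. Since $\Pi N_0=n\Pi$, we have $(t_i-n)\Pi g_i=\Pi Kg_i$. Computing the trace of $\Pi K$ in this basis gives
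\begin{align}\label{eq:exact}
\sum_{i\in\cC}(t_i-n)\|\Pi g_i\|^2=\tr(\Pi K)-\sum_{i\notin\cC}\frac{\|\Pi Kg_i\|^2}{t_i-n}.
\end{align}
By Lemma~\ref{lem:decay}, the map $g\mapsto u_g|_{B_b}$ extends to a Hilbert--Schmidt operator from $\mathbf L^2_t(\partial\Omega)$ to $L^2(B_b)^3$. By \eqref{eq:diff1},
\begin{align}\label{eq:PiK}
\|\Pi Kg\|^2=\omega^4\sum_m|\spl qv_m,u_g\spr|^2,\qquad\text{hence}\qquad\|\Pi K\|_{HS}^2\leq CM_l'.
\end{align}
For $i\notin\cC$ we have $|t_i-n|\geq cl^{-2}$. Since $\sum_i\|\Pi g_i\|^2=2l'+1$, it follows that
\begin{align}\label{eq:leak}
\sum_{i\in\cC}\big(1-\|\Pi g_i\|^2\big)=\sum_{i\notin\cC}\|\Pi g_i\|^2\leq Cl^4M_l'.
\end{align}
For $i\in\cC$ we have $|t_i-n|\leq C\theta^l$. So the left side of \eqref{eq:exact} differs from $\sum_{i\in\cC}(t_i-n)$ by $O(\theta^lM_l')=o(M_l)$.

\textit{Step 3: the right side of \eqref{eq:exact}.}
By \eqref{eq:diff2} and \eqref{eq:compact},
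\begin{align*}
\tr(\Pi K)=\omega^2\sum_m\Phi(v_m)+o(M_l).
\end{align*}
Estimate \eqref{eq:leak} holds for every cluster of large degree. Together with Lemma~\ref{lem:decay} it gives $\|u_{g_\alpha}\|_{L^2(B_b)}\leq C\theta^{l_\alpha}$. Hence
\begin{align*}
\cK':=\sum_{t_\alpha\neq0}l_\alpha^2\,\spl\,\cdot\,,u_{g_\alpha}\spr_{L^2(B_b)}\,u_{g_\alpha}
\end{align*}
is compact on $L^2(B_b)^3$ and independent of $l$. The spacing of the clusters gives $|t_\alpha-n|\geq cl_\alpha^{-2}$ for all $\alpha\notin\cC$ with $t_\alpha\neq0$, uniformly for large $l$. By \eqref{eq:PiK} and \eqref{eq:compact}, these indices contribute $o(M_l)$ to the last sum in \eqref{eq:exact}.

The vectors in $\ker N$ contribute $n^{-1}\sum\|\Pi Kg_i\|^2$ to the right side. This is non-negative for type $\TE$ and non-positive for type $\TM$. Dividing by $(2l'+1)(\omega c^T_{l'})^2$ gives the two inequalities.

Finally, by \eqref{eq:diff2} and \eqref{eq:PiK}, the right side of \eqref{eq:exact} is $O(l^2M_l')$. This gives the last claim.
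\end{proof}

\begin{lemma}\label{lem:static}
Let Assumptions~\ref{ass:core} and~\ref{ass:angular} hold. As $l\to\infty$ in $\mathbb L$,
\begin{align*}
\av_mS(qw^\TE_{lm})=o(\gamma_l^2J_l),\qquad\av_mS(qw^\TM_{l+1,m})\geq c\gamma_l^2J_l.
\end{align*}
\end{lemma}
\begin{proof}
We have $w^\TE_{lm}=x\times\nabla\psi_m$ with $\psi_m:=L_l^{-1/2}j_l(kr)Y_{lm}$. Therefore
\begin{align*}
qw^\TE_{lm}=x\times\nabla(q_l\psi_m)+(q-q_l)w^\TE_{lm}-\psi_m\,x\times\nabla q_l.
\end{align*}
The first term is divergence free with compact support, so it does not affect $S$. The mean square norm of the other two is $o(\gamma_l^2J_l)$ by \eqref{eq:addition}, \eqref{eq:asymptotics} and Assumption~\ref{ass:angular}. This proves the first claim.

For the second claim we construct test functions. Let $p:=l+1$ and $f:=r^lq_l$, and put
\begin{align*}
h(x):=r\int_0^1f(sx)s^p\,ds,\qquad\text{so that}\qquad\partial_rh+ph/r=f.
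\end{align*}
Since $\|f(s\,\cdot)\|\leq s^{-3/2}\|f\|$ and $x\times\nabla$ commutes with dilations, Minkowski's inequality gives
\begin{align*}
p\|h/r\|+\|\partial_rh\|\leq C\|f\|\leq CJ_l^{1/2},\qquad
\|r^{-1}x\times\nabla h\|\leq Cp^{-1}\|x\times\nabla f\|\leq CJ_l^{1/2}.
\end{align*}
So the functions $\chi_m:=hY_{pm}$ belong to $H^1(\Omega)$, and $\av_m\|\nabla\chi_m\|^2\leq CJ_l$.

Now average $\spl qw^\TM_{pm},\nabla\chi_m\spr$ over $m$. The term with the tangential gradient of $h$ drops out by the last identity in \eqref{eq:addition}. By \eqref{eq:asymptotics} we are left with
\begin{align*}
\av_m\spl qw^\TM_{pm},\nabla\chi_m\spr
=\frac{\gamma_l}{8\pi}\Big(\spl r^lq,\partial_rh+ph/r\spr+O(J_l/l)\Big)
=\frac{\gamma_l}{8\pi}J_l\big(1+o(1)\big).
\end{align*}
By the Cauchy--Schwarz inequality, the square of the left side is at most
\begin{align*}
\av_mS(qw^\TM_{pm})\cdot\av_m\spl\epsilon\nabla\chi_m,\nabla\chi_m\spr\leq CJ_l\av_mS(qw^\TM_{pm}).
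\end{align*}
This proves the second claim.
\end{proof}

\subsection{The depth formula}
\begin{theorem}\label{thm:depth}
Let Assumptions~\ref{ass:core} and~\ref{ass:angular} hold. With the mean shifts \eqref{eq:meanshift}, define
\begin{align}\label{eq:Delta}
\Delta_l:=\gamma_l^{-2}\Big(\frac{(l+2)s^\TE_l+(l+1)s^\TE_{l+2}}{2l+3}-s^\TM_{l+1}\Big).
\end{align}
Then $\Delta_l\geq c\int_\Omega q^2r^{2l}\,dx$ for all large $l\in\mathbb L$, and
\begin{align}\label{eq:depth}
b=\limsup_{l\to\infty}|\Delta_l|^{1/(2l)}.
\end{align}
In particular, the spectra of \eqref{eq:S} for the two media are not essentially equal.
\end{theorem}
\begin{proof}
The recurrence relations
\begin{align*}
\frac{j_p(z)}{z}=\frac{j_{p-1}(z)+j_{p+1}(z)}{2p+1},\qquad
j_p'(z)+\frac{j_p(z)}{z}=\frac{(p+1)j_{p-1}(z)-pj_{p+1}(z)}{2p+1}
\end{align*}
and \eqref{eq:addition} give the pointwise identity
\begin{align*}
\av_m|w^\TM_{l+1,m}|^2=\frac{(l+2)\av_m|w^\TE_{lm}|^2+(l+1)\av_m|w^\TE_{l+2,m}|^2}{2l+3}.
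\end{align*}
So the terms $\spl qw,w\spr$ cancel exactly when we insert Lemma~\ref{lem:shift} into \eqref{eq:Delta}. We also have $\gamma_{l+2}^2J_{l+2}=o(\gamma_l^2J_l)$, so the remaining terms of degree $l+2$ are negligible. Thus
\begin{align*}
\gamma_l^2\Delta_l\geq\av_mS(qw^\TM_{l+1,m})-\av_mS(qw^\TE_{lm})-o(\gamma_l^2J_l).
\end{align*}
Lemma~\ref{lem:static} gives $\Delta_l\geq cJ_l$ for large $l\in\mathbb L$. Lemma~\ref{lem:shift} gives $|\Delta_l|\leq Cl^2b^{2l}$ for all large $l$. With \eqref{eq:J} we obtain \eqref{eq:depth}. For essentially equal spectra, $\Delta_l$ would vanish for all large $l$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $\omega>0$. Let $(\epsilon_0,\mu_0)$ be an admissible stratified medium which is $C^2$ on a core $\overline{B_a}$, where $0<a\leq1$. Let $(\epsilon,\mu)\neq(\epsilon_0,\mu_0)$ be an admissible scalar medium which agrees with it outside a compact subset of $B_a$.
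\begin{enumerate}[(i)]
\item Suppose that $\epsilon,\mu\in C^2(\overline{B_a})$, or that Assumption~\ref{ass:sign} holds. Then for at least one of the boundary conditions \eqref{eq:S} and \eqref{eq:Ssharp}, the spectra of the two media differ in infinitely many eigenvalues.
\item Suppose that the core is homogeneous, that $\mu=\mu_0$, and that $\epsilon-\epsilon_0$ satisfies Assumption~\ref{ass:angular}, for instance because it is an inclusion as in Lemma~\ref{lem:examples}(a). Then already the spectra for \eqref{eq:S} differ in infinitely many eigenvalues. They determine the distance $1-b$ from the flaw to $\partial\Omega$ through \eqref{eq:depth}.
\end{enumerate}
In particular, two spectra at one frequency determine an admissible stratified $C^2$ medium among all admissible scalar $C^2$ media.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:smooth}, \ref{thm:sign} and~\ref{thm:depth}. For the last statement take $a=1$.
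\end{proof}

\subsection{Remarks on the assumptions}
Assumption~\ref{ass:Neumann} can be read off from the spectrum. So if the complete spectra agree, it need only be imposed on the specimen. For a given stratified specimen and frequency, \eqref{eq:ODE} shows that it fails for at most countably many radii of the artificial ball.

Absorbing $C^2$ flaws are easier to detect. Let $\epsilon$ and $\mu$ have positive real parts and non-negative imaginary parts, not both zero. An eigenfunction for a real $\lambda$ satisfies $\operatorname{Im}\fa(u,u)=0$, so it vanishes on an open set. It then vanishes everywhere, by unique continuation for $-\Delta+Q$ and by \eqref{eq:ODE}. Thus such a medium has no real eigenvalue.

Without any restriction near the boundary, one spectrum does not suffice. Let $\Psi$ be a M\"obius transformation of $\Omega$ with conformal factor $|\Psi'|$. The pull-back of fields as $1$-forms carries the form $\fa$ of the vacuum to that of the medium $\epsilon=\mu=|\Psi'|$, and it preserves $\int_{\partial\Omega}|u_T|^2$. So this medium has the Stekloff spectrum of the vacuum at every frequency. It is not stratified if $\Psi(0)\neq0$.

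Our results do not cover specimens which are not stratified. They also presuppose exact eigenvalues, since the shifts in a cluster of degree $l$ are exponentially small in $l$.

\subsection{Modified electromagnetic Stekloff eigenvalues}
The modified problem of \cite{CLM} corresponds to the compression of $N$ to the fields of type $\TE$. Halla \cite{Halla} suggested that the original problem carries more information, because it has two sequences of eigenvalues. Theorem~\ref{thm:depth} shows a concrete use of the second sequence. The mean shifts of either sequence contain a term which is linear in the flaw and has no sign, and the other sequence removes this term exactly. We do not claim that the modified spectrum fails to detect the same flaws.

Halla also proposed a second modified problem, associated with the eigenvalues near zero. Condition \eqref{eq:Ssharp} is a local problem of this kind, since it corresponds to a weighted compression of $N$ to the fields of type $\TM$. The compression detects coupling between the two types, and the weight $L_l$ detects coupling between different degrees. Theorem~\ref{thm:inequality} shows that these two effects move the eigenvalues in the same direction, so they cannot cancel.

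\end{document}
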